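\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\argsh}{argsh}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pg}{\mathbb{P}_g^{\mathrm{WP}}}
\newcommand{\Eg}{\mathbb{E}_g^{\mathrm{WP}}}
\newcommand{\TF}{\mathrm{TF}^{\kappa,R}_g}
\newcommand{\Loc}{\mathrm{Loc}}

\title[Sharp Moebius inversion]{Sharp Moebius inversion and sharp counting\\ for tangle-free hyperbolic surfaces}
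\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anantharaman and Monk expanded the indicator function of tangle-free hyperbolic surfaces by a
Moebius inversion formula, and showed that these surfaces carry polynomially many local topological
types of short geodesics. We prove sharp forms of both results. Truncating the inversion formula at
Euler characteristic $k$ produces a mean error $\cO_k((e^{3R/2}/g)^k)$ in genus $g$, where $R$ is the
size of the tangles. We find the exact asymptotics of this error up to the threshold
$R=\frac23\log g$, past which typical surfaces are tangled. The Moebius function is given explicitly,
and the exponent in its upper bound is lowered from cubic to linear in the Euler characteristic.
Finally, we determine the number of local types of length at most $L$ up to a factor $e^{\cO(L/R)}$.
For a fixed ratio $L/R>1$, it has polynomial growth of degree exactly $\lceil 2L/R\rceil-1$.
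\end{abstract}

\maketitle

\section{Introduction}

Trace methods on random graphs and random surfaces fail unless one first removes a rare family of
samples with too many closed geodesics. Friedman \cite{Friedman} called the patterns responsible for
this \emph{tangles}, and sieved them out of random regular graphs with a generalized Moebius
inversion. In \cite{AM}, Anantharaman and Monk proved an inversion formula for hyperbolic surfaces,
together with a counting theorem for the geodesics that survive the sieve. Both enter their proof that
typical surfaces of large genus have an almost optimal spectral gap \cite{AM2}. The purpose of this
article is to find the optimal quantitative form of these two statements.

\subsection{Tangles in hyperbolic surfaces}

Hyperbolic surfaces are compact and oriented, with a possibly empty geodesic boundary. We write
$\chi(Z)$ for the absolute value of the Euler characteristic of $Z$. Following \cite{MT,AM}, a
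\emph{$(\kappa,R)$-tangle} is a simple closed geodesic of length $\leq\kappa$, or a pair of pants or
once-holed torus whose boundary geodesics all have length $\leq R$. A surface containing none is
\emph{tangle-free}, and $\TF$ is the set of closed tangle-free surfaces of genus $g$. As in
\cite[\S3]{AM} we take $0<\kappa<2\argsh 1$, and we assume that $R\geq2$.

Constants are absolute unless a dependence is indicated. In particular they do not depend on $\kappa$.

\subsection{Optimal counting result}

Let $\Loc_\chi^{\kappa,R,L}$ be the set of local topological types of primitive closed geodesics of
length $\leq L$ which fill a tangle-free surface $Z$ with $\chi(Z)\leq\chi$ (see \S\ref{s:types}).
The metric on $Z$ is allowed to vary. The counting theorem \cite[Theorem 1.1]{AM} reads
\begin{equation}\label{e:AMcount}
 \#\Loc_\chi^{\kappa,R,L}=\cO_\chi\Big(\frac LR\Big(1+\frac L\kappa\Big)^{18(1+\chi)L/R}\Big).
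\end{equation}
Earlier, Lipnowski and Wright \cite[Theorem 2.1]{LW} had bounded the number of closed geodesics on a
single tangle-free surface, with an exponent $CL/R+3$. For pairs of pants, the argument of
\cite[\S2]{AM29} gives an exponent close to $2L/R$.

We show that the count is governed by an elementary lattice point problem. Put
\[
 w_\kappa(n)=2\log\frac{\sinh(n\kappa/2)}{\sinh(\kappa/2)},
\]
and let $W(\kappa,R,L)$ be the number of sequences $(n_1,\dots,n_m)$ of positive integers, of any
length $m\geq2$, such that
\begin{equation}\label{e:W}
 \sum_{i=1}^m\Big(\frac R2+w_\kappa(n_i)\Big)\leq L.
\end{equation}

\begin{thm}\label{t:count}
For every $\chi\geq2$ there is a constant $C_\chi$ such that, for all $L\geq R$,
\[
 C_\chi^{-L/R}\,W(\kappa,R,L)\leq\#\Loc_\chi^{\kappa,R,L}\leq C_\chi^{L/R}\,W(\kappa,R,L).
\]
\end{thm}

\begin{cor}\label{c:count}
For all $L\geq R$, possibly with a larger constant,
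\begin{equation}\label{e:count}
 \#\Loc_\chi^{\kappa,R,L}\leq C_\chi^{L/R}\,(R/\kappa)^{\lceil 2L/R\rceil-1}.
\end{equation}
If $A>1$ is fixed, $R\to\infty$ and $\log(1/\kappa)=o(R)$, then, uniformly in $2\leq\chi\leq\infty$,
\[
 \#\Loc_\chi^{\kappa,R,AR}\asymp_A(R/\kappa)^{\lceil 2A\rceil-1}.
\]
\end{cor}

Thus the factor $18(1+\chi)$ in \eqref{e:AMcount} can be replaced by $2$, and by nothing smaller.
Our proofs of the upper bounds are valid for all $0<\kappa<R\leq L$.

\subsection{Conditioning by Moebius inversion}

The main result of \cite{AM} (Theorem 1.2 and Corollary 1.3 there) is the existence of a function
$\mu=\mu_{\kappa,R}$, supported on surfaces weakly filled by tangles, such that
\begin{equation}\label{e:AM}
 \one_{\TF}(X)=1-\sum_{\tau\in\cS(X)}\mu(\tau).
\end{equation}
Here $\cS(X)$ is the set of labelled geodesic subsurfaces of $X$, which may be disconnected and may
have circles as components. This extends the inclusion-exclusion over short geodesics used in
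\cite{Mir13,LW}. The function $\mu$ is defined by induction, and \cite[Theorem 3.7]{AM} gives
\begin{equation}\label{e:AMmu}
 |\mu(\tau)|=\cO_k\big(e^{9(k^3-k)R}\big),\qquad k=\chi(\tau).
\end{equation}

To integrate \eqref{e:AM} for the Weil--Petersson probability $\Pg$, one truncates it according to
$\chi(\tau)$. A subsurface with $\chi(\tau)=k$ comes with a factor $g^{-k}$, which only compensates
\eqref{e:AMmu} if $R=\cO(k^{-2}\log g)$. The range of $R$ therefore shrinks as the precision
increases. Similarly, for $R=\alpha\log g$, the second order inclusion-exclusion of \cite[\S4]{AM29},
which is there tested against a sum over closed geodesics, has an error of order $g^{-2+19\alpha}$.
On the other hand, two-dimensional tangles are rare for every $\alpha<2/3$ \cite{MT}.

\subsection{The truncated inversion formula}

We prove that \eqref{e:AM} is an asymptotic expansion, to all orders, in the whole range where
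two-dimensional tangles are rare. For $k\geq1$, consider the truncation error
\[
 E_k(X)=\one_{\TF}(X)-1+\sum_{\tau\in\cS(X),\ \chi(\tau)<k}\mu(\tau),
\]
and put
\[
 \lambda=\frac{e^{3R/2}}{6\pi^2g},\qquad\theta=\int_0^\kappa\frac{\cosh t-1}{t}\,\mathrm{d}t.
\]

\begin{thm}\label{t:trunc}
For all $g>k\geq1$ and all $\kappa,R$, we have $\Eg|E_k|=\cO_k(\lambda^k)$. If $k$ and $\kappa$ are
fixed, and $g,R\to\infty$ with $\lambda\to0$, then
\[
 \Eg|E_k|\sim e^{-\theta}\,\frac{\lambda^k}{k!}.
\]
\end{thm}

In the critical window $R=\frac23\log g+\cO(1)$ the series can still be integrated term by term. The
outcome shows that no larger range could be considered.

\begin{cor}\label{c:prob}
If $\kappa$ is fixed, and $g,R\to\infty$ with $\lambda\to\lambda_0\in[0,\infty]$, then
$\Pg(\TF)\to e^{-\theta-\lambda_0}$.
\end{cor}

The factor $e^{-\theta}$ is due to Mirzakhani and Petri \cite{MP}. Related thresholds and limit laws
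are known for separating multicurves \cite{NWX} and for figure-eight geodesics \cite{Huang}.

The proof starts from a closed expression for $\mu$ (Proposition \ref{p:formula}), an instance of
Rota's cross-cut theorem \cite{Rota}. We bound $\mu$ by a number of chains of subsurfaces. A chain is
determined, up to boundedly many choices, by a \emph{simple} multicurve, so that this bound can be
integrated by Mirzakhani's formula. It also improves \eqref{e:AMmu} pointwise.

\begin{thm}\label{t:mu}
For every signature $(h,n)$ there is a constant $C$ such that every connected hyperbolic surface $Z$ of
this signature satisfies
\[
 |\mu(Z)|\leq R^C\min\Big(\prod_{\ell(\alpha)\leq1}\frac1{\ell(\alpha)},\ e^{(4h-3+n)R/4}\Big),
\]
where $\alpha$ runs over simple closed geodesics in the interior of $Z$. If $h=0$, $n\geq4$ and $R$ is
large in terms of $\kappa$, there is such a surface with $|\mu(Z)|\geq C^{-1}e^{(n-3)R/4}$.
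\end{thm}

Hence $\mu$ is polynomial in $R$ on thick surfaces, but not on all surfaces. For connected surfaces
with $\chi=k\geq2$, the best exponent that can replace $9(k^3-k)$ in \eqref{e:AMmu}, up to powers of
$R$, lies between $(k-1)/4$ and $(2k+1)/4$. The theorem gives the exact rate in genus $0$; we do not
determine it in positive genus.

\section{Tangles, subsurfaces and collars}

We recall the vocabulary of \cite[\S2]{AM}, and prove two geometric lemmas: one on the boundary length
of derived tangles, the other on cell decompositions.

\subsection{Sub-c-surfaces and derived tangles}

A \emph{c-surface} is a finite disjoint union of metric circles, its \emph{1d part}, and of hyperbolic
surfaces, its \emph{2d part}. By convention a circle is its own boundary. A \emph{multicurve} is a
possibly empty set of disjoint simple closed geodesics. Two geodesics \emph{cross} if they intersect
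transversally. We call \emph{short} the primitive closed geodesics of length $\leq\kappa$. They are
simple and pairwise disjoint \cite[\S4.1]{Buser}.

\begin{nota}
For a c-surface $Z$, let $\cU(Z)$ be the set of subsets of $Z$, including $\emptyset$, which are disjoint
unions of simple closed geodesics and of compact subsurfaces with geodesic boundary. Let
$\cT(Z)\subset\cU(Z)$ be the finite set of tangles in $Z$.
\end{nota}

A finite family $\cB\subset\cU(Z)$ has a least upper bound $\bigvee\cB\in\cU(Z)$ for inclusion, the
c-surface it \emph{weakly fills}. It is obtained from a regular neighbourhood of the union by adding
the complementary discs and annuli, and straightening the boundary. We say that $Z$ is a \emph{derived
tangle} if $Z=\bigvee\cT(Z)$; it is convenient to allow $Z=\emptyset$.

\begin{lem}\label{l:cross}
A simple closed geodesic $\alpha$ which crosses $\partial\bigvee\cB$ crosses $\partial F$ for some
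$F\in\cB$.
\end{lem}

\begin{proof}
Suppose that it crosses no $\partial F$. If it meets some $F\in\cB$, then
$\alpha\subset F\subset\bigvee\cB$. Otherwise, each boundary curve of $\bigvee\cB$ is homotopic to a
curve disjoint from $\alpha$. In both cases $\alpha$ does not cross $\partial\bigvee\cB$.
\end{proof}

\subsection{Admissible surfaces}

\begin{defa}
A purely 2d c-surface $Y$ is \emph{standard} if it is a disjoint union, possibly empty, of pairs of
pants which are tangles. It is \emph{admissible} if it is standard or if
$\ell(\partial Y)\leq(3\chi(Y)-1)R$.
\end{defa}

In both cases $\ell(\partial Y)\leq3\chi(Y)R$. The saving of $R$ will make non-standard surfaces
negligible; a saving of this kind, for two overlapping tori, is exploited in \cite{NWX}.

\begin{lem}\label{l:grow}
Let $F$ be a derived tangle and $Y\in\cU(F)$ be admissible. For each integer $k$ with
$\chi(Y)\leq k\leq\chi(F)$, there is an admissible $Y'\in\cU(F)$ containing $Y$ with $\chi(Y')=k$. In
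particular, the 2d part of $F$ is admissible.
\end{lem}

\begin{proof}
It suffices to treat $k=\chi(Y)+1$. There is a tangle $t\subset F$, not contained in $Y$, which is 2d
or meets $Y$. Indeed, otherwise $F$ would be the disjoint union of $Y$ and of some short geodesics.

If $t$ is disjoint from $Y$, then $Y'=Y\sqcup t$ is admissible. In the remaining cases we construct
$Y'$ with $\ell(\partial Y')\leq\ell(\partial Y)+2R\leq(3k-1)R$.

If $\partial t$ crosses $\partial Y$, then $\partial t$ contains a simple geodesic arc $a$ of length
$\leq R$, with endpoints on $\partial Y$ and interior outside $Y$. Being geodesic, $a$ is not homotopic
into $\partial Y$. A regular neighbourhood of $Y\cup a$ is thus obtained by attaching to $Y$ an
incompressible pair of pants. Its boundary is homotopic to curves of total length
$\leq\ell(\partial Y)+2\ell(a)$. Adding the complementary annuli and straightening gives $Y'$.

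Finally, suppose that $t$ meets $Y$ and that the boundaries do not cross. Then $t$ is 2d, since
$t\not\subset Y$. The area of $t\cap Y$ is a multiple of $2\pi$ smaller than the area $2\pi$ of $t$, so
it is zero. Hence $t$ is glued to $Y$ along at least one boundary curve, and we take $Y'=Y\cup t$.

For the last assertion, take $Y=\emptyset$ and $k=\chi(F)$.
\end{proof}

\subsection{Collars and cell decompositions}\label{s:collars}

Let $Z$ be a connected hyperbolic surface. We view its universal cover as a convex subset of $\IH$.
The \emph{collar} $T_\alpha$ of a simple closed geodesic $\alpha$ of length $\ell$ is its open
neighbourhood of radius $\omega_\alpha$, where $\sinh\omega_\alpha\,\sinh(\ell/2)=1$. Disjoint simple
closed geodesics have embedded collars with disjoint closures \cite[\S4.1]{Buser}. The circles at
distance $\omega_\alpha$ from $\alpha$ have length $\ell\coth(\ell/2)\leq\ell+2$. A \emph{lifted collar}
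is the $\omega_\alpha$-neighbourhood in $\IH$ of a lift of $\alpha$, its \emph{axis}; it is convex. An
\emph{excursion} of a closed geodesic $\gamma\neq\alpha$ is a maximal subarc of $\gamma$ in $T_\alpha$.

We use two formulas about the orthogonal projection onto a line of $\IH$. If two points at distance
$\delta$ from the line have projections $u$ apart, their distance $d$ satisfies
\begin{equation}\label{e:dist}
 \sinh(d/2)\geq\cosh\delta\,\sinh(u/2),
\end{equation}
with equality if they are on the same side. A half-plane at distance $\delta$ from the line projects
onto an interval of length $u$, with $\sinh\delta\,\sinh(u/2)=1$. The latter has two consequences.
\begin{itemize}
\item[(P1)] A geodesic segment avoiding a lifted collar projects on its axis to an interval of length
$\leq\ell$. Indeed, it lies in a half-plane at distance $\geq\omega_\alpha$ from the axis.
\item[(P2)] Every excursion of a simple closed geodesic crosses $\alpha$. Otherwise, one of its lifts
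would be disjoint from the axis with a projection longer than $\ell$, and would cross its own
translate.
\end{itemize}

An arc with endpoints on the boundary of a surface is \emph{essential} if its lifts join distinct
boundary components of the universal cover. Recall that a shortest essential arc has no
self-crossing, and that the same holds among arcs with both ends on a given boundary component.
Indeed, if $a=a_1ba_2$ with $b$ a loop and $\ell(a_1)\leq\ell(a_2)$, then one of $a_1ba_1^{-1}$ and
$a_1a_2$ is essential, and is shorter than $a$ once its corners are rounded.

The next construction is close to Parlier's curve and chain systems \cite{Parlier}.

\begin{lem}\label{l:cell}
Let $\chi(Z)\leq\chi$. Let $\cA$ be a multicurve, possibly including boundary curves, which contains
all simple closed geodesics of length $\leq1$ and is non-empty if $Z$ is closed. Put
$Z^0=Z\setminus\bigcup_{\alpha\in\cA}T_\alpha$. Then $Z$ has a decomposition into $\cO_\chi(1)$ cells
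whose $1$-skeleton consists of:
\begin{itemize}
\item the boundaries of $Z$ and $Z^0$;
\item one \emph{transversal} across each collar, orthogonal to its core;
\item at most $3\chi$ geodesic segments in $Z^0$, of length $\cO_\chi(1)$, called \emph{cuts}.
\end{itemize}
No interior closed geodesic passes through a vertex. Moreover, if the elements of $\cA$ have length
$\leq\ell_0$, an interior closed geodesic $\gamma\notin\cA$ has $\cO_{\chi,\ell_0}(1+\ell(\gamma))$
excursions in these collars and crossings with cuts.
\end{lem}

\begin{proof}
By \eqref{e:dist}, every non-contractible loop based in $Z^0$ has length $>1$. Consider a shortest path
from a point of $Z^0$ to $\partial Z^0$. The discs of radius $1/2$ centred on it at distances
$1,2,\dots$ from $\partial Z^0$ are embedded and disjoint. Comparing areas, all points of $Z^0$ are
within distance $\rho=\cO_\chi(1)$ of $\partial Z^0$.

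We choose the cuts successively. Let $U$ be a component of $Z^0$, cut open along the previous cuts,
which is not a disc. Its universal cover is connected, has at least two boundary components, and is
covered by their closed $\rho$-neighbourhoods. Two of these meet, so a shortest essential arc of $U$
has length $\leq2\rho$. By minimality its interior avoids $\partial U$, so it is a geodesic segment,
and it is simple. We move its endpoints slightly, off the countably many interior closed geodesics,
and take it as the next cut. The sum of $2\dim H_1(U)-1$ over the components $U$ which are not discs
is initially at most $3\chi$, and it decreases with each cut. So only discs remain after at most
$3\chi$ steps. We then add transversals in generic position.

For the last claim, note that a unit ball of $\IH$ meets $\cO_{\ell_0}(1)$ lifted collars, as they are
disjoint and of width bounded below. It meets $\cO_\chi(1)$ lifts of cuts, by the first sentence of
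the proof. A line meets each of these convex sets in an interval, and the claim follows.
\end{proof}

\section{The Moebius inversion formula}

\subsection{Explicit expression of the Moebius function}

An element of $\cS(Z)$ is a non-empty $F\in\cU(Z)$, together with a numbering of its components and
boundary components and an orientation of its circles. The number $N(F)$ of these labellings only
depends on the topology of $F$, and $\mu$ does not depend on the labelling. We put
\[
 \nu(F)=-N(F)\mu(F),\qquad\nu(\emptyset)=1.
\]
By \cite[Theorem 3.1]{AM}, $\nu$ is characterized by two properties. It vanishes outside derived
tangles, and
\begin{equation}\label{e:rec}
 \sum_{F\in\cU(Z)}\nu(F)=0\qquad\text{for every derived tangle }Z\neq\emptyset.
\end{equation}

\begin{prp}\label{p:formula}
For every c-surface $Z$,
\begin{equation}\label{e:formula}
 \nu(Z)=\sum_{\cB\subset\cT(Z),\ \bigvee\cB=Z}(-1)^{\#\cB}.
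\end{equation}
In particular $\nu(Z\sqcup Z')=\nu(Z)\nu(Z')$. If $Z$ is a connected hyperbolic surface, then
\begin{equation}\label{e:reduced}
 \nu(Z)=\sum_{\cB}(-1)^{\#\cB}\sum_{\cC\,:\,\bigvee(\cB\cup\cC)=Z}(-1)^{\#\cC},
\end{equation}
where $\cC$ runs over sets of short geodesics, and $\cB$ over the sets of 2d tangles such that every
short geodesic of $Z$ crosses $\partial\bigvee\cB$.
\end{prp}

\begin{proof}
The right-hand side of \eqref{e:formula} vanishes outside derived tangles. Its sum over $\cU(Z)$ is
$\sum_{\cB\subset\cT(Z)}(-1)^{\#\cB}$, which is zero when $\cT(Z)\neq\emptyset$. This proves
\eqref{e:formula}, and multiplicativity follows.

Let $\cB$ be a set of 2d tangles, and $\alpha$ a short geodesic not crossing $\partial\bigvee\cB$. For
any $\cC$, Lemma \ref{l:cross} shows that $\alpha$ does not cross the boundary of
$F=\bigvee(\cB\cup\cC)$. Hence $F\vee\alpha$ is $F$ or $F\sqcup\alpha$, and it equals $Z$ if and only if
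$F$ does. Adding or removing $\alpha$ from $\cC$ therefore cancels the terms involving $\cB$ in pairs.
\end{proof}

For example, $\nu=-1$ on a short circle. On a pair of pants which is a tangle, $\nu=0$ if some boundary
curve is short, and $\nu=-1$ otherwise.

\begin{nota}
For a purely 2d c-surface $Y$, let $\fm(Y)$ be the number of multicurves in the interior of $Y$,
including the empty one, each of whose components lies in the boundary of some derived tangle
$F\in\cU(Y)$. By Lemma \ref{l:grow}, these components have length $\leq3\chi(Y)R$.
\end{nota}

\begin{lem}\label{l:chain}
If $Y$ is purely 2d and $\chi(Y)=k$, then $\sum_{F\in\cU(Y)}|\nu(F)|=\cO_k(\fm(Y))$.
\end{lem}

\begin{proof}
Iterating \eqref{e:rec} gives P.~Hall's formula (see \cite{Rota}): $\nu(F)$ is the sum of $(-1)^p$ over
the chains of derived tangles $\emptyset\subsetneq F_1\subsetneq\dots\subsetneq F_p=F$. So it suffices
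to bound the total number of chains in $Y$. The boundaries of nested elements of $\cU(Y)$ do not cross.
The interior curves of $\bigcup_j\partial F_j$ hence form a multicurve $\beta$ counted by $\fm(Y)$. Each
$F_j$ is a union of components of $\beta\cup\partial Y$ and of its complement, and there are
$\cO_k(1)$ such components. Thus $\cO_k(1)$ chains correspond to a given $\beta$.
\end{proof}

\subsection{First moment estimates}

Let $V_{h,n}(\mathbf{x})$ be the Weil--Petersson volume of the moduli space of surfaces of signature
$(h,n)$ with boundary lengths $\mathbf{x}$. Write $V_{h,n}=V_{h,n}(0)$ and $V_g=V_{g,0}$. We need three
known results.

First, let $\beta$ be an ordered oriented multicurve with $p$ components on the closed surface of genus
$g$, and let $f\geq0$. Mirzakhani's integration formula \cite{Mir07} states that
\begin{equation}\label{e:Mir}
 \Eg\Big[\sum_{\beta'}f(\ell(\beta'))\Big]
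 =\frac{c_\beta}{V_g}\int_{\mathbb{R}_{>0}^p}f(\mathbf{x})\,V_\beta(\mathbf{x})\,x_1\cdots x_p\,\mathrm{d}\mathbf{x}.
\end{equation}
The sum runs over the mapping class group orbit of $\beta$, and $V_\beta$ is the product of the volumes
of the pieces cut out by $\beta$, which are polynomials. We have $c_\beta=\cO_p(1)$, and $c_\beta=1$ if
$g\geq3$ and no piece is a once-holed torus.

Second, by \cite{MP,NWX},
\begin{equation}\label{e:sinh}
 \frac{V_{h,n}(\mathbf{x})}{V_{h,n}}\leq\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2},
\end{equation}
and for $h\geq1$ the ratio of the left side to the right side is $1+\cO_n(|\mathbf{x}|^2/h)$.

Third, by \cite{MZ}, there is a universal constant $c>0$ such that, for fixed $n$ and $h\to\infty$,
\begin{equation}\label{e:MZ}
 V_{h,n}\sim c\,v_{2h-2+n},\qquad v_r=(4\pi^2)^r(r-1)!/\sqrt r.
\end{equation}
Observe that $\sum v_{r_1}v_{r_2}=\cO(v_r/r)$, the sum being over $r_1,r_2\geq1$ with $r_1+r_2=r$.
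Consequently, for fixed $k,n_1,\dots,n_s$ and for $g>k$,
\begin{equation}\label{e:sum}
 \frac1{V_g}\sum\prod_{j=1}^sV_{h_j,n_j}=
 \begin{cases}\cO(g^{-k})&\text{if }s=1,\\ \cO(g^{-k-1})&\text{if }s\geq2,\end{cases}
\end{equation}
where we sum over the genera such that $\sum_j(2h_j-2+n_j)=2g-2-k$, and the constants depend on the
fixed data.

\begin{nota}
For a closed surface $X$, let $\mathrm{St}_k(X)$ be the set of standard $Y\in\cU(X)$ with $\chi(Y)=k$.
Let $M_k(X)$ be the sum of $\fm(Y)$ over the admissible, non-standard $Y\in\cU(X)$ with $\chi(Y)=k$.
Let $s(Y)$ be the number of short geodesics of $X$ disjoint from $Y$.
\end{nota}

\begin{lem}\label{l:moment}
For $g>k\geq1$, we have $\Eg[\#\mathrm{St}_k]=\cO_k(\lambda^k)$ and
$\Eg[M_k]=\cO_k(e^{-R/4}\lambda^k)$. If $\kappa$ and $k,q\geq0$ are fixed, and $g,R\to\infty$ with
$\lambda$ bounded, then
\begin{equation}\label{e:moment}
 \Eg\Big[\sum_{Y\in\mathrm{St}_k}\binom{s(Y)}q\Big]\sim\frac{\lambda^k}{k!}\,\frac{\theta^q}{q!}.
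\end{equation}
The same holds if the sum is restricted to those $Y$ without a short boundary curve.
\end{lem}

\begin{proof}
The quantity $M_k$ is at most the number of pairs $(Y,\beta)$, where $\chi(Y)=k$,
$\ell(\partial Y)\leq(3k-1)R$, and $\beta$ is a multicurve inside $Y$ with components of length
$\leq3kR$. Apply \eqref{e:Mir} to $\partial Y\cup\beta$. There are $\cO_k(1)$ choices for the topology of
$(Y,\beta)$, and for the distribution of the $n\leq3k$ curves of $\partial Y$ among the components of
$X\setminus Y$. An orbit is then specified by the genera of these components. The pieces of
$Y\setminus\beta$ and the integration over the lengths of $\beta$ contribute a factor $R^{\cO_k(1)}$. By
\eqref{e:sinh} and \eqref{e:sum},
\[
 \Eg[M_k]\leq\frac{R^{\cO_k(1)}}{g^k}\sum_{n=1}^{3k}\int_{\sum x_i\leq(3k-1)R}
 \prod_{i=1}^n2\sinh\frac{x_i}2\,\mathrm{d}\mathbf{x}
 \leq R^{\cO_k(1)}\,\frac{e^{(3k-1)R/2}}{g^k},
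\]
which is $\cO_k(e^{-R/4}\lambda^k)$. For standard $Y$ there is no polynomial factor, since $V_{0,3}=1$.
We get $\Eg[\#\mathrm{St}_k]=\cO_k(I^{3k}/g^k)$, where
$I=\int_0^R2\sinh(x/2)\,\mathrm{d}x\leq2e^{R/2}$.

In \eqref{e:moment} we count disjoint unions of $k$ pairs of pants and $q$ curves. Those with a
disconnected complement contribute $\cO_{k,q}(\lambda^k/g)$, by \eqref{e:sinh} and \eqref{e:sum}. Each of
the others has $6^kk!\,2^qq!$ labellings, and the labelled configurations form a single orbit, with a
complement of signature $(g-2k-q,3k+2q)$. Since $R=\cO(\log g)$, their contribution is equivalent to
\[
 \frac{V_{g-2k-q,3k+2q}}{V_g}\cdot\frac{I^{3k}}{6^kk!}\cdot\frac1{2^qq!}
 \Big(\int_0^\kappa\frac{4\sinh^2(t/2)}t\,\mathrm{d}t\Big)^q.
\]
The first factor is equivalent to $(8\pi^2g)^{-k}$ by \eqref{e:MZ}, we have $I\sim2e^{R/2}$, and the last
integral is $2\theta$. This gives \eqref{e:moment}. Forbidding short boundary curves only changes $I$
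by $\cO(1)$.
\end{proof}

\subsection{Proof of the truncated formula}

Let $\Sigma_j(X)$ be the sum of $\nu(F)$ over the $F\in\cU(X)$ with $\chi(F)=j$. Then
\[
 \one_{\TF}=\sum_{j\geq0}\Sigma_j,\qquad E_k=\one_{\TF}-\sum_{j<k}\Sigma_j.
\]
Using multiplicativity to sum over the 1d part of $F$, we find
\begin{equation}\label{e:Sigma}
 \Sigma_j(X)=\sum_{\sigma}\nu(\sigma)\,\one_{\{s(\sigma)=0\}},
\end{equation}
where $\sigma$ runs over the purely 2d derived tangles in $X$ with $\chi(\sigma)=j$. These are
admissible by Lemma \ref{l:grow}.

\begin{proof}[Proof of Theorem \ref{t:trunc}]
Let $F=\bigvee\cT(X)$ be the largest derived tangle in $X$. If $\chi(F)<k$, then $\Sigma_j(X)=0$ for
$j\geq k$, and $E_k(X)=0$. Otherwise $X$ is not tangle-free, so $|E_k(X)|$ is at most the sum of
$|\nu(\sigma)|$ over the purely 2d derived tangles with $\chi(\sigma)<k$. By Lemma \ref{l:grow}, each such
$\sigma$ lies in an admissible $Y$ with $\chi(Y)=k$. The $\sigma$ lying in a given $Y$ contribute at most
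$2^k$ if $Y$ is standard, and $\cO_k(\fm(Y))$ in general, by Lemma \ref{l:chain}. Therefore, for every $X$,
\begin{equation}\label{e:Bonf}
 |E_k(X)|\leq2^k\,\#\mathrm{St}_k(X)+\cO_k(M_k(X)).
\end{equation}
Lemma \ref{l:moment} now gives $\Eg|E_k|=\cO_k(\lambda^k)$.

Let $P_k$ be the number of $Y\in\mathrm{St}_k$ with no short boundary curve and with $s(Y)=0$. By
\eqref{e:Sigma} and Lemma \ref{l:chain}, $\Sigma_k=(-1)^kP_k+\cO_k(M_k)$. The partial sums of
$\sum_q(-1)^q\binom sq$ are alternately upper and lower bounds for $\one_{\{s=0\}}$. Hence
\eqref{e:moment} implies that $\Eg[P_k]\sim e^{-\theta}\lambda^k/k!$. For every $k\geq0$, as
$g,R\to\infty$ with $\lambda$ bounded, we obtain
\begin{equation}\label{e:level}
 \Eg|\Sigma_k|\sim(-1)^k\,\Eg[\Sigma_k]\sim e^{-\theta}\frac{\lambda^k}{k!}.
\end{equation}
When $\lambda\to0$, we conclude from $E_k=\Sigma_k+E_{k+1}$ and $\Eg|E_{k+1}|=\cO_k(\lambda^{k+1})$.
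\end{proof}

\begin{proof}[Proof of Corollary \ref{c:prob}]
If $\lambda_0<\infty$, then \eqref{e:Bonf}, \eqref{e:level} and Lemma \ref{l:moment} give, for every
$k\geq1$,
\[
 \limsup\Big|\Pg(\TF)-e^{-\theta}\sum_{j<k}\frac{(-\lambda_0)^j}{j!}\Big|\leq\frac{(2\lambda_0)^k}{k!}.
\]
Let $k\to\infty$. The case $\lambda_0=\infty$ follows because $\TF$ decreases with $R$.
\end{proof}

\subsection{Size of the Moebius function}

Since $1\leq N(Z)=\cO_{h,n}(1)$, it suffices to prove Theorem \ref{t:mu} for $\nu$.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:mu}]
Constants depend on $(h,n)$. Apply Lemma \ref{l:cell} to the set $\cA$ of simple closed geodesics of
length $\leq1$. If $Z$ is closed and there are none, take instead a shortest closed geodesic, whose
length is $\cO(1)$. Let $\cA'$ consist of the elements of $\cA$ of length $\leq1$ which are crossed by a
closed geodesic of length $\leq R$.

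Consider a multicurve counted by $\fm(Z)$. There are $\cO(1)$ choices for its components in $\cA$. The
other components form a multicurve $\beta$ of length $\cO(R)$, which the $1$-skeleton divides into
disjoint chords of the faces. No chord joins a side of a face to itself. For cuts and transversals,
this is because there are no geodesic bigons. For the boundaries of collars, it follows from their
convexity and from (P2). Hence $\beta$ is determined by the number of chords joining each pair of sides.

By Lemma \ref{l:cell}, these numbers are $\cO(R)$, except for the chords joining the two sides of the
transversal of some $T_\alpha$. Those have length $\geq\ell(\alpha)$, so there are $\cO(R/\ell(\alpha))$
of them. There are none unless $\beta$ crosses $\alpha$, in which case the boundary of a tangle crosses
$\alpha$, by Lemma \ref{l:cross}. With Lemma \ref{l:chain}, this gives
\[
 |\nu(Z)|=\cO(\fm(Z))\leq R^{\cO(1)}\prod_{\alpha\in\cA'}\frac1{\ell(\alpha)}.
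\]

It remains to bound the product. It has at most $3h-3+n$ factors, and for $\alpha\in\cA'$ we have
$1/\ell(\alpha)\leq e^{\omega_\alpha}$ and $\omega_\alpha\leq R/2$. Call $\alpha\in\cA'$ \emph{wide} if
$\omega_\alpha>R/4$. A closed geodesic of length $\leq R$ crossing a wide curve does so once, and crosses
no other wide curve. So the two sides of each wide curve are connected in the complement of their
union. This union therefore does not separate $Z$, and there are at most $h$ wide curves. We conclude
that $\sum_{\alpha\in\cA'}\omega_\alpha\leq(4h-3+n)R/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:mu}]
Glue in a row pairs of pants $Q_2,\dots,Q_{n-1}$, where $Q_i$ has boundary
$(\alpha_{i-1},b_i,\alpha_i)$. We get a sphere $Z$ with $n$ boundary curves
$\alpha_1,b_2,\dots,b_{n-1},\alpha_{n-1}$, to which we give length $2$. The interior curves $\alpha_i$,
$2\leq i\leq n-2$, get length $\epsilon=Ke^{-R/4}$, for a large absolute constant $K$. For large $R$ they
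are the only short geodesics, and their collars have radius $\omega=R/4-\log K+\cO(1)>R/6$. As they are
separating, a simple closed geodesic of length $\leq R$ either bounds some $Q_i$, or crosses a single
$\alpha_i$ exactly twice. In the latter case it lies in the four-holed sphere $X_i=Q_i\cup Q_{i+1}$.

A 2d tangle $P$ has at most one boundary curve of the latter kind. Indeed, two such curves cannot cross
the same $\alpha_i$, because distinct interior simple closed geodesics of $X_i$ intersect. Nor can they
cross distinct curves $\alpha_i,\alpha_j$. These would contain disjoint essential arcs of $P$, each going
from one of the two boundary curves to itself, and such arcs always intersect in a pair of pants.
Consequently, either $P$ is some $Q_i$, or $P$ is spanned by two boundary curves of some $X_i$ and an arc
of $X_i$ joining them and crossing $\alpha_i$ once. Let $\cT_i$ be the set of tangles of this second form
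for which the two curves lie in $\partial Z$.

Let $\cB$ be a family occurring in \eqref{e:reduced}. By Lemma \ref{l:cross}, each interior $\alpha_i$
crosses the boundary of a member of $\cB$, and none is contained in $\bigvee\cB$. Two distinct pairs of
pants in $X_i$ weakly fill $X_i$. It follows that $\cB$ consists of exactly one element of each $\cT_i$.

Conversely, take such a family. In $Q_i$, for $3\leq i\leq n-2$, its arcs go from $\alpha_{i-1}$ to $b_i$
and from $b_i$ to $\alpha_i$, so they can be made disjoint. They link $n-2$ boundary curves of $Z$ in a
row. The complement of $\bigvee\cB$ is then a pair of pants containing the two remaining boundary curves,
one in $Q_2$ and one in $Q_{n-1}$. Each interior $\alpha_i$ separates these two curves, so it crosses
$\partial\bigvee\cB$, and $\alpha_i\vee\bigvee\cB=Z$. The inner sum in \eqref{e:reduced} thus runs over all
non-empty $\cC$, and equals $-1$. We obtain
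\[
 \nu(Z)=(-1)^{n}\prod_{i=2}^{n-2}\#\cT_i.
\]
Finally, $b_i$ and $b_{i+1}$ are at distance $\omega+\cO(1)$ from $\alpha_i$. For $0\leq j\leq1/\epsilon$,
they are joined by an arc of length $2\omega+\cO(1)$ twisting $j$ times along $\alpha_i$. These arcs span
distinct pairs of pants, with third boundary of length at most $4\omega+\cO(1)=R-4\log K+\cO(1)\leq R$.
So $\#\cT_i\geq e^{R/4}/K$.
\end{proof}

\section{Counting topological types in tangle-free surfaces}

We now prove Theorem \ref{t:count}. The integers $n_i$ in \eqref{e:W} will be the numbers of turns
that a geodesic makes during its successive visits to collars. Making $n$ turns costs a length
$w_\kappa(n)$, and travelling to the next collar costs $R/2$.

\subsection{Local topological types and weights}\label{s:types}

A loop \emph{fills} a surface if its complement consists of discs and of annuli around the boundary. A
\emph{local topological type} is a pair formed by a surface and a primitive filling loop, up to free
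homotopy and orientation preserving homeomorphisms, which may permute boundary components
\cite[\S4]{AM}. The set $\Loc_\chi^{\kappa,R,L}$ consists of the type of simple loops, and of the types of
the pairs $(Z,\gamma)$ where $Z$ is a tangle-free hyperbolic surface with $\chi(Z)\leq\chi$, and $\gamma$
is a primitive filling geodesic of length $\leq L$.

For real $u\geq1$ and $j\geq0$, the weight $w_\ell(u)$ is non-decreasing in $\ell$, because $x\coth x$ is
increasing, and
\begin{equation}\label{e:w}
 w_\ell(u+j)\geq w_\ell(u)+j\ell,\qquad w_\ell(1)=0.
\end{equation}
Additive constants in the lengths will be absorbed by the following rounding.

\begin{nota}
For $u,K\geq0$, let $[u]_K$ be the largest integer $n\geq0$ with
$e^{K/2}\sinh(n\kappa/2)\leq\sinh(u\kappa/2)$.
\end{nota}

If $n=[u]_K\geq1$, then $u\geq1$ and $w_\kappa(n)+K\leq w_\kappa(u)$. The function $\phi$ defined by
$\sinh(\phi(x)\kappa/2)=e^{K/2}\sinh(x\kappa/2)$ has derivative at most $e^{K/2}$. Hence \emph{the value of
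$[u]_K$ confines $u$ to an interval of length at most $e^{K/2}$}.

\subsection{Consequences of the tangle-free hypothesis}

Let $Z$ be tangle-free. Then it contains no incompressible topological pair of pants or once-holed torus
whose boundary curves are all homotopic to curves of length $\leq R$. Indeed, straightening would
produce a tangle; if two boundary curves of a pair of pants become equal, this tangle is a once-holed
torus. The next lemma is a variant of the description of balls in tangle-free surfaces in
\cite{MT,LW}.

\begin{lem}\label{l:graph}
If $G\subset Z$ is a finite connected graph of length $\leq R/2$, the image of $\pi_1(G)$ in $\pi_1(Z)$ is
cyclic. In particular, a geodesic segment joining two disjoint lifted collars, with cores of lengths
$\ell$ and $\ell'$, has length at least $R/2-\ell-\ell'-4$.
\end{lem}

\begin{proof}
The edges outside a spanning tree give generators of $\pi_1(G)$. If the image is not cyclic, two of them
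have non-commuting images, and these freely generate a free subgroup of $\pi_1(Z)$. A regular
neighbourhood of the tree and these two edges is then an incompressible pair of pants or once-holed
torus. Its boundary is homotopic to curves of total length $\leq2\ell(G)\leq R$, a contradiction.

For the second claim, take for $G$ the projection of the segment, together with the boundary circles of
the collars through its endpoints. These have lengths at most $\ell+2$ and $\ell'+2$. The image of
$\pi_1(G)$ contains translations along two distinct axes, so it is not cyclic.
\end{proof}

\begin{lem}\label{l:return}
Let $\alpha$ be a simple closed geodesic of length $\ell$. Suppose that an arc in $Z\setminus T_\alpha$ has
both ends on the same boundary circle of $T_\alpha$, and that its lifts join distinct lifted collars.
Then its length $d$ is at least $R-\ell-2$.
\end{lem}

\begin{proof}
Cut $Z$ along $\alpha$, and let $\alpha^+$ be the copy of $\alpha$ facing that circle. A shortest essential
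arc from $\alpha^+$ to itself is simple, orthogonal to $\alpha^+$, and of length $\leq d+2\omega_\alpha$.
With $\alpha^+$ it spans an incompressible pair of pants. Remove a length $\omega_\alpha$ at both ends of
the arc, and close it up along the circle in one of the two possible ways. This represents the two other
boundary curves by loops of length $\leq d+\ell+2$. As $Z$ is tangle-free, $d+\ell+2>R$.
\end{proof}

\subsection{Proof of the upper bound}

Let $\gamma$ be a geodesic of length $\leq L$ filling a tangle-free surface $Z$ with $\chi(Z)\leq\chi$. Let
$\cA$ be the set of primitive closed geodesics of length $\leq\max(1,R/8)$. They are simple and disjoint,
by the collar lemma if $R\leq8$ and by Lemma \ref{l:graph} otherwise. If $Z$ is closed and $\cA$ is empty,
we put in $\cA$ a shortest closed geodesic. Its length is $\cO_\chi(1)$, so this only happens when
$R=\cO_\chi(1)$. We fix a cell decomposition given by Lemma \ref{l:cell}. From now on, excursions are
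taken in the collars of $\cA$.

\begin{lem}\label{l:few}
The geodesic $\gamma$ has $\cO_\chi(L/R)$ excursions and crossings with cuts.
\end{lem}

\begin{proof}
If $R=\cO_\chi(1)$, this is part of Lemma \ref{l:cell}. So assume that $R\geq32$ and that the cuts have
length $\leq R/16$. By Lemma \ref{l:graph}, consecutive excursions are at least $R/4-4\geq R/8$ apart along
$\gamma$, so there are at most $8L/R$ of them. The rest of $\gamma$ can be divided into $\cO(L/R)$ segments
of length $\leq R/16$ in $Z^0$. We show that such a segment $s$ crosses a cut $e$ at most three times.

Fix lifts $\tilde s,\tilde e$ which meet. The crossings correspond to the elements $y\in\pi_1(Z)$ such that
$y\tilde e$ meets $\tilde s$. By Lemma \ref{l:graph} applied to $s\cup e$, they all lie in one cyclic group.
Each of them moves some point by at most $R/8$. Unless they reduce to the identity, they are therefore
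powers $x^j$ of the primitive translation $x$ along a lift of some $\alpha\in\cA$. By (P1), $\tilde s$ and
$\tilde e$ project on this lift to intervals of length $\leq\ell(\alpha)$. This leaves at most three values
of $j$.
\end{proof}

\subsubsection{Coding of the geodesic}

Consider an excursion in a collar whose core has length $\ell>\kappa$. Let $u\ell$ be the length of its
projection to the axis. The excursion crosses the transversal between $u-1$ and $u+1$ times, always in
the same direction. We define its \emph{index} as $n=[\max(u-4,0)]_8$, and call it \emph{deep} if
$n\geq1$. Given $\kappa$, the index determines the number of crossings up to $\cO(1)$ possibilities. By
\eqref{e:dist} and \eqref{e:w}, the length of a deep excursion is at least
\begin{equation}\label{e:deep}
 w_\ell(u)\geq w_\kappa(u-4)+4\ell\geq w_\kappa(n)+4\ell+8.
\end{equation}

Since the faces are discs, the type of $(Z,\gamma)$ is determined by the combinatorial type of the oriented
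cell decomposition, and by the sequence of signed edges crossed by $\gamma$. There are $\cO_\chi(1)$
combinatorial types. By Lemma \ref{l:few}, there are at most $C_\chi^{L/R}$ choices for the sequence of
edges other than transversals, for the directions of the excursions, and for the set of deep excursions.
It follows that \emph{at most $C_\chi^{L/R}$ types, over all metrics, share a given list
$(n_1,\dots,n_m)$ of indices of deep excursions}, after enlarging $C_\chi$.

\subsubsection{The possible lists of indices}

Write $W=W(\kappa,R,L)$. We have $W\geq1$, since $(1,1)$ satisfies \eqref{e:W}. There is one list with
$m=0$.

If $m\geq2$, let $\ell_i$ be the lengths of the corresponding cores, with indices modulo $m$. Successive
deep excursions of a lift of $\gamma$ take place in distinct lifted collars, by convexity. By
\eqref{e:deep} and Lemma \ref{l:graph},
\[
 L\geq\sum_{i=1}^m\big(w_\kappa(n_i)+4\ell_i+8\big)+\sum_{i=1}^m\Big(\frac R2-\ell_i-\ell_{i+1}-4\Big)
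 \geq\sum_{i=1}^m\Big(\frac R2+w_\kappa(n_i)\Big).
\]
So there are at most $W$ such lists.

If $m=1$, let $T_\alpha$ be the collar of the deep excursion, and $\ell=\ell(\alpha)$. There are three
cases.
\begin{enumerate}
\item If $\gamma$ has another excursion in $T_\alpha$, then the complement in $\gamma$ of the deep
excursion has length $\geq2(R/2-2\ell-4)$, by Lemma \ref{l:graph}.
\item If it has no other excursion in $T_\alpha$ and does not cross $\alpha$, then this complement has
length $\geq R-\ell-2$, by Lemma \ref{l:return}.
\item Otherwise $\gamma$ enters $T_\alpha$ once, and goes across it. A power of the Dehn twist along
$\alpha$ removes the crossings with this transversal, and changes neither the type nor the rest of the
code. So this case gives at most $C_\chi^{L/R}$ types in total.
\end{enumerate}
In the first two cases, \eqref{e:deep} yields $L\geq R+w_\kappa(n_1)$. This means that $(n_1,1)$ satisfies
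\eqref{e:W}, which leaves at most $W$ values of $n_1$. Altogether there are at most $1+C_\chi^{L/R}(2W+2)$
types, and the upper bound in Theorem \ref{t:count} follows. \qed

\subsection{Proof of the lower bound}

It is enough to treat $\chi=2$.

\subsubsection{A tangle-free four-holed sphere}

Let $\ell\in(\kappa,2)$ and $r=R/2+K_0$, with $K_0$ a large absolute constant. Fix $o\in\IH$ and a
translation $a$ of length $\ell$ such that $d(o,ao)=r$. By \eqref{e:dist}, its axis is at distance
$\geq r/2-\cO(1)$ from $o$, and for $p\geq1$,
\begin{equation}\label{e:power}
 \sinh\frac{d(o,a^po)}2=e^{w_\ell(p)/2}\sinh\frac r2,\qquad\text{so that}\qquad
 r\leq d(o,a^po)\leq r+w_\ell(p).
\end{equation}
Let $b,c$ be the conjugates of $a$ by the two rotations of order $3$ around $o$.

The bisectors of $[o,a^{\pm1}o]$ are orthogonal to the axis of $a$. They bound two disjoint half-planes, at
distance $r/2$ from $o$, which contain all the points $a^po$ with $p\neq0$. Seen from $o$, these
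half-planes and the axis lie in one sector of angle $\cO(e^{-r/2})$. Hence $a,b,c$ freely generate a
Schottky group. The convex core $Z$ of the quotient is a four-holed sphere, with boundary curves $a,b,c$
and, up to exchanging $b$ and $c$, $abc$.

A non-trivial element not conjugate to a power of a generator is conjugate to a cyclically reduced product
of $m\geq2$ such powers, its \emph{syllables}. This product translates a broken geodesic through points
of the orbit of $o$, with segments of length $\geq r$ and angles $\geq\pi/2$. Its translation length is
therefore at least $m(r-\cO(1))$, which exceeds $R$ if $K_0$ is large. So $a,b,c$ are the only primitive
closed geodesics of length $\leq R$. They are not short and do not bound a pair of pants, and so $Z$ is
tangle-free.

\subsubsection{A family of distinct types}

For $m\geq2$ and integers $p_1,\dots,p_m\geq2$, let $\gamma$ be the closed geodesic represented by
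\[
 a^{p_1}b^{p_2}\quad\text{if }m=2,\qquad a^{p_1}b^{p_2}a^{p_3}\cdots c^{p_m}\quad\text{if }m\geq3,
\]
where the first $m-1$ letters alternate between $a$ and $b$. It is primitive, because the last letter
appears in only one syllable. We claim that $\gamma$ fills a tangle-free surface, and that at most
$C^{m}$ sequences of length $m$ give the same type.

If $m=2$, then $\gamma$ fills the pair of pants bounded by $a$, $b$, $ab$. Its mapping class group has
order $6$, and the claim follows.

Let $m\geq3$ and fix a lift $\tilde\gamma$. For a boundary line $B$ of the universal cover, with stabilizer
$\langle x\rangle$, let $q(B)$ be the number of $j\geq1$ such that $x^j\tilde\gamma$ crosses $\tilde\gamma$.
We compute $q(B)$ in the Cayley tree of $\langle a,b,c\rangle$, which is a spine of the universal cover.
Suppose that the lines of the tree representing $\tilde\gamma$ and $B$ share $u$ edges, and that $x$
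translates by $|x|$ edges.
\begin{itemize}
\item If $j|x|>u$, the lines representing $\tilde\gamma$ and $x^j\tilde\gamma$ are disjoint, so the geodesics
do not cross.
\item If $j|x|<u$, their ends project to $B$ in alternating order. As the whole surface lies on one side
of $B$, these ends are linked, and the geodesics cross.
\end{itemize}
For the lifts of $abc$ we have $u\leq2<|x|$, since all $p_i\geq2$. Hence the lines with $q(B)\geq1$ are
exactly those which run along the syllables of $\tilde\gamma$, and for the $i$-th syllable
$q(B)\in\{p_i-1,p_i\}$.

In particular, the surface filled by $\gamma$ contains loops homotopic to $a$, $b$ and $c$, so it is $Z$.
Moreover, the exponents being positive, these lines all lie on the same side of $\tilde\gamma$, and their
order on the circle at infinity is that of the syllables. The resulting cyclic sequence of values of $q$
is thus invariant under orientation preserving homeomorphisms of $Z$. It determines $(p_1,\dots,p_m)$ up to
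$m2^m$ choices, which proves the claim.

\subsubsection{Comparison with the lattice point count}

Put $K=K_0+1$. Let $W'$ be the number of sequences with $m\geq2$, all $p_i\geq2$, and
\begin{equation}\label{e:Wprime}
 \sum_{i=1}^m\Big(\frac R2+K+w_\kappa(p_i)\Big)\leq L.
\end{equation}
There are finitely many of them, so we can take $\ell$ close enough to $\kappa$ that
$w_\ell(p_i)\leq w_\kappa(p_i)+1$ for all their entries. By \eqref{e:power}, the corresponding geodesics
have length $\leq L$. Since $m\leq2L/R$, and counting the simple type, we obtain
$\#\Loc_2^{\kappa,R,L}\geq C^{-L/R}(1+W')$.

Now take a solution $(n_i)$ of \eqref{e:W}. Replace each $n_i$ by $[n_i]_{2K+3}$, and delete the entries
smaller than $2$. If at least two entries remain, they satisfy \eqref{e:Wprime}. If a single entry $p$
remains, then $(p,2)$ satisfies \eqref{e:Wprime}, because $m\geq2$ and $w_\kappa(2)<3$. Otherwise we get
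the empty sequence. Each value of $[\,\cdot\,]_{2K+3}$ comes from $\cO(1)$ integers, so this map is at most
$C^{L/R}$-to-one. Therefore $W\leq C^{L/R}(1+W')$, and Theorem \ref{t:count} is proved. \qed

\subsection{Proof of Corollary \ref{c:count}}

The uniformity in $\chi$ comes from the following observation.

\begin{lem}\label{l:chi}
If a closed geodesic $\gamma$ of length $\leq L$ fills a tangle-free surface $Z$, then
$\chi(Z)<\lceil4L/R\rceil^2$.
\end{lem}

\begin{proof}
Divide $\gamma$ into $N=\lceil4L/R\rceil$ segments $s_i$ of length $\leq R/4$, and pick points $x_i\in s_i$.
Since $\gamma$ fills, every loop of $Z$ is freely homotopic to a concatenation of paths, each going from
some $x_i$ to some $x_j$ within $s_i\cup s_j$. By Lemma \ref{l:graph}, for a given pair $\{i,j\}$, these
paths span a subspace of $H_1(Z,\{x_1,\dots,x_N\};\mathbb{Q})$ of dimension at most $2$, and at most $1$ if
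$i=j$. As $H_1(Z;\mathbb{Q})$ injects in this relative homology group, we get
$\chi(Z)<\dim H_1(Z;\mathbb{Q})\leq N^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:count}]
Let $A=L/R\geq1$ and $M=\lceil2A\rceil-1$, so that $A\leq M<2A$. At most one solution of \eqref{e:W} has
$m>M$, namely $(1,\dots,1)$ with $m=2A$. By \eqref{e:w}, all solutions satisfy
$\sum_i(n_i-1)\leq L/\kappa$. Hence
\[
 W(\kappa,R,L)\leq1+M\binom{\lfloor L/\kappa\rfloor+M}{M}\leq1+Me^M\Big(1+\frac R\kappa\Big)^M,
\]
and \eqref{e:count} follows from Theorem \ref{t:count}.

Now fix $A>1$. Then $M\geq2$ and $\delta=A/M-1/2\in(0,1)$. For integers $n\geq1$ we have
$\sinh(nx)\leq ne^{(n-1)x}\sinh x$, so $w_\kappa(n)\leq n\kappa+2\log n$. Under our assumptions, eventually
$w_\kappa(n)\leq\delta R$ for all $n\leq\delta R/(2\kappa)$. Every sequence of $M$ such integers satisfies
\eqref{e:W}, so $W(\kappa,R,AR)\geq\lfloor\delta R/(2\kappa)\rfloor^M$. This gives the lower bound for
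$\chi=2$, and hence for all $\chi\geq2$. By Lemma \ref{l:chi}, the upper bound \eqref{e:count} with
$\chi=\lceil4A\rceil^2$ applies to every $\chi\leq\infty$.
\end{proof}

\end{document}
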